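\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Mr}{M_{\mathrm{reg}}}
\newcommand{\bp}[1]{\langle #1\rangle}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{Concircular tensors in Spaces of Constant Curvature of Arbitrary Signature: Canonical Forms and the Domains of Separable Webs}
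\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the concircular tensors of spaces of constant curvature in every dimension and signature, and describe them globally. We give canonical forms for the degenerate null axial tensors, which Rajaratnam and McLenaghan left unclassified, and we decide which concircular tensors are orthogonal. Our main result lists the connected components of the set on which a concircular tensor has the largest number of distinct eigenvalues. In particular it determines the set on which the tensor is a Benenti tensor, a problem which those authors left open for Minkowski space. It also answers a question of Khesin and Tabachnikov on confocal quadrics. As applications we find the domain of every orthogonal separable web and count the types of webs. There are 202 types in four dimensional Minkowski space.
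\end{abstract}

\section{Introduction}

Orthogonal coordinates which separate the geodesic Hamilton-Jacobi equation on a space of constant curvature always diagonalize a non-trivial concircular tensor (CT) \cite{RMb}. For this reason Rajaratnam and McLenaghan \cite{RMc} studied CTs modulo isometries. They obtained canonical forms for the non-degenerate ones, and a local classification of the point-wise diagonalizable ones in Euclidean and Lorentzian signature. Their work leaves the following problems.

\begin{enumerate}
\item One of the five classes in their main theorem, the degenerate null axial class, is given no canonical form.
\item A CT is defined on the whole space, but its eigenvalues give coordinates only where they are real and distinct. Finding this set in Minkowski space of dimension $n\ge3$ is the unresolved problem singled out in \cite[Section~8]{RMc}.
\item As a result, one separable web may induce inequivalent coordinate systems on different regions. A global classification has to say which regions occur and how they fit together.
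\end{enumerate}

In this article we solve these problems in all dimensions and signatures, for both zero and non-zero curvature. The main result is Theorem~\ref{thm:main}. It reads off all the regions of a CT, including those with non-real eigenvalues, from its canonical form. There is no hypothesis on the Jordan structure.

The local theory is well developed. Separable coordinates on Riemannian spaces of constant curvature were classified by Kalnins and Miller, see \cite{Kal}, and a list for complex spaces was given in \cite{KMR}. Bolsinov, Konyaev and Matveev \cite{BKM} proved that this list is complete in every signature. They also showed that the CT of a coordinate system is essentially unique, decided when two entries of the list are equivalent, and gave local formulas for the flat coordinates. In \cite[Proposition~5.1]{BKMp} they reduce the classification of CTs in flat space to that of pairs of symmetric matrices. Our canonical form for the first problem can therefore also be extracted from Kronecker's theory of singular pencils \cite{LR}, although we prove it directly.

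Global results in indefinite signature have mostly been obtained case by case: in dimension two in \cite{RMc,RMV}, in three dimensional Minkowski space by Hinterleitner \cite{Hin} and by Valero and McLenaghan \cite{VMa}, and in three dimensional de Sitter space in \cite{VMb}. In arbitrary dimension, Khesin and Tabachnikov \cite[Theorem~4.5]{KT} proved that $n$ or $n-2$ quadrics confocal with a given ellipsoid pass through a generic point, and asked how many connected regions arise. Dragovi\'c and Radnovi\'c \cite{DR} described this family in detail in dimension three, and inside the ellipsoid in every dimension.

Our approach treats all cases together. The equation which prescribes the characteristic polynomial of a CT splits, by partial fractions, into one square root problem for each eigenvalue of the parameter matrix. The existence of a real solution then depends only on the parities of certain numbers of roots. No discriminant has to be calculated.

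\section{Preliminaries and Summary}

\subsection{Notations and Conventions}

Let $V$ be a real vector space with a non-degenerate scalar product $\bp{\cdot,\cdot}$, extended bilinearly to its complexification. The space $M$ has dimension $n\ge2$ and metric $g$. It is either $V$ or a non-empty hyperquadric
\[
V(\kappa)=\{x\in V:\bp{x,x}=\kappa^{-1}\}.
\]
If a hyperquadric has two sheets we keep both. They are exchanged by $x\mapsto-x$, which preserves all the tensors considered, so the number of regions in one sheet is half of the total. Symmetric tensors are identified with self-adjoint endomorphisms, and $I$ is the identity.

A sequence $e_1,\dots,e_l$ is \emph{skew-normal} of sign $\varepsilon=\pm1$ if $\bp{e_i,e_j}=\varepsilon\delta_{i+j,l+1}$. A self-adjoint operator $A$ is an orthogonal sum of Jordan blocks, each having a skew-normal basis with $(A-\lambda)e_i=e_{i+1}$ and $e_{l+1}=0$. Blocks with non-real $\lambda$ come in conjugate pairs and have sign $+1$. The list of eigenvalues, sizes and signs is the \emph{metric-Jordan form} of $A$. It determines $A$ up to isometry \cite[Section~2.2]{RMc}.

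\subsection{Concircular tensors}

A CT is a self-adjoint tensor $L$ satisfying
\begin{equation}\label{eq:CT}
\nabla_XL=\alpha\otimes X^\flat+X\otimes\alpha^\flat
\end{equation}
for some vector field $\alpha$ and all $X$. It is \emph{trivial} if it is a multiple of $I$. It is \emph{orthogonal} if it is diagonalizable over $\R$ on a non-empty open set, and it is a \emph{Benenti tensor} where it has $n$ distinct real eigenvalues. An eigenfunction of an orthogonal CT with a multidimensional eigenspace is constant \cite{RMa}.

The general CT is known \cite{Cra,RMc}. On $V$ it is
\[
L_x=A+w\otimes x^\flat+x\otimes w^\flat+m\,x\otimes x^\flat,\qquad \alpha=w+mx,
\]
where $A$ is self-adjoint, $w\in V$ and $m\in\R$. On $V(\kappa)$, $L_x$ is the compression of a self-adjoint operator $A$ to $x^\perp$, and $\alpha$ is the tangential part of $-\kappa Ax$.

On $V$ put $\omega_0=m$ and $\omega_i=\bp{w,A^{i-1}w}$ for $i\geq 1$. The tensor is \emph{degenerate} if all $\omega_i$ vanish. Otherwise its \emph{index} is the least $k$ with $\omega_k\neq0$.

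\begin{theorem}[Non-degenerate CTs {\cite[Sections~2.4 and 3]{RMc}}]\label{thm:RM}
A translation and multiplication by a non-zero constant bring a CT of index $k$ on $V$ to one of the following forms.
\begin{description}
\item[Central ($k=0$):] $m=1$ and $w=0$.
\item[Axial ($k\ge1$):] $m=0$, $w=e_1$ and $Ae_i=e_{i+1}$, where $e_1,\dots,e_k$ is skew-normal of sign $\varepsilon$ and $e_{k+1}=0$.
\end{description}
Here $\varepsilon=1$ when $k$ is even. Let $D=\spa\{e_1,\dots,e_k\}$, $V_c=D^\perp$ and $A_c=A|_{V_c}$. Tensors in these forms are classified up to isometry by $k$, $\varepsilon$ and the metric-Jordan form of $A_c$.
\end{theorem}

Non-degenerate CTs on $V$ will always be taken in these forms, and we put $c=-\varepsilon$. Non-trivial CTs on $V(\kappa)$ are also called non-degenerate. For them we put $D=0$, $V_c=V$, $A_c=A$ and $c=\kappa$.

\subsection{Summary of Results}

The first theorem completes Theorem~\ref{thm:RM}. The case $d=0$ is the Cartesian class of \cite{RMc}, and $d\ge1$ is the degenerate null axial class.

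\begin{theorem}[Canonical forms for degenerate CTs]\label{thm:deg}
Let $L$ be a degenerate CT on $V$ and let $d=\dim\spa\{w,Aw,A^2w,\dots\}$. After a translation there are vectors $e_1,\dots,e_d,f_1,\dots,f_d$ with $\bp{e_i,e_j}=\bp{f_i,f_j}=0$ and $\bp{e_i,f_j}=\delta_{ij}$ such that
\[
w=e_1,\qquad Ae_i=e_{i+1},\qquad Af_i=f_{i-1}\qquad(e_{d+1}=f_0=0).
\]
The restriction $A_c$ of $A$ to their orthogonal complement can be any self-adjoint operator. The number $d$ and the metric-Jordan form of $A_c$ classify $L$ up to isometry. If $d\ge1$, then $L$ is not orthogonal.
\end{theorem}

The \emph{regular set} $\Mr$ of a CT is the set on which it has the largest number of distinct complex eigenvalues. For degenerate tensors it is described in Remark~\ref{rem:deg}. Now let $L$ be non-degenerate. We use the following data of $A_c$.

\begin{itemize}
\item $B$ and $B_0$ are its characteristic and minimal polynomials, and $N=n-\deg B+\deg B_0$.
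\item $\lambda_1<\dots<\lambda_r$ are its real eigenvalues. We put $\lambda_0=-\infty$ and $\lambda_{r+1}=\infty$.
\item $k_j$ is the largest size of a Jordan block at $\lambda_j$, and $a_j^\pm$ is the number of blocks at $\lambda_j$ of size $k_j$ and sign $\pm$.
\item $\tau$ is the number of eigenvalues in the upper half-plane which have only one block of largest size.
\end{itemize}

We will see that $\det(z-L_x)=q_x(z)B(z)/B_0(z)$, where $q_x$ is a monic polynomial of degree $N$. A \emph{label} is a sequence $\n=(n_0,\dots,n_r)$ of non-negative integers with $N-\sum n_j=2h$ for an integer $h\ge0$. Let $\mathcal P_\n$ be the set of real monic polynomials of degree $N$ which have simple roots, are coprime to $B$, and have $n_j$ roots in $(\lambda_j,\lambda_{j+1})$ for each $j$. Their ordered real roots $u^1<u^2<\cdots$ range over an open convex polyhedron $\Delta_\n$. Put $M_\n=\{x\in M:q_x\in\mathcal P_\n\}$.

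Call $\lambda_j$ a \emph{mirror} of $\n$ if it is algebraically simple and $n_{j-1}+n_j>0$. For $1\le j\le r$ define
\begin{equation}\label{eq:sigma}
\sigma_j=\sgn(c)\,(-1)^{(n_j+\dots+n_r)+(k_{j+1}+\dots+k_r)},
\end{equation}
\[
\nu_j=\begin{cases}
0&\text{if }a_j^{\sigma_j}=0,\\
2&\text{if }a_j^{\sigma_j}=1\text{ and }\lambda_j\text{ is not a mirror of }\n,\\
1&\text{otherwise.}
\end{cases}
\]

\begin{theorem}[The regions of a CT]\label{thm:main}
Let $L$ be a non-degenerate CT on $M$.
\begin{enumerate}
\item The union of the sets $M_\n$ is dense in $M$ and lies in $\Mr$. Each component of $\Mr$ meets exactly one $M_\n$, and so has a label.
\item The number of components with label $\n$ is
\begin{equation}\label{eq:count}
2^\tau\nu_1\cdots\nu_r\quad\text{if }h=0,\qquad\qquad \nu_1\cdots\nu_r\quad\text{if }h>0.
\end{equation}
\item Two components are related by an isometry preserving $L$ iff they have the same label.
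\item The union $\Omega(L)$ of the components with $h=0$ is never empty. For $h=0$, formula \eqref{eq:param} below is a diffeomorphism $\Delta_\n\times F_\n\to M_\n$, where $F_\n$ is the manifold \eqref{eq:fibre}.
\end{enumerate}
\end{theorem}

\begin{theorem}[Orthogonal CTs and Benenti tensors]\label{thm:orth}
A non-degenerate CT is orthogonal iff the following holds:
\begin{itemize}
\item[\textup{(O)}] each non-real eigenvalue of $A_c$ has only one Jordan block, and each real eigenvalue has at most one Jordan block of size greater than one.
\end{itemize}
In that case $L$ is diagonalizable at every point of $\Omega(L)$, and for $h=0$ the diffeomorphism $\Delta_\n\times F_\n\to M_\n$ is a warped product decomposition with metric \eqref{eq:metric}.

The set on which a non-degenerate CT is a Benenti tensor equals $\Omega(L)$ if all roots of $B/B_0$ are real and simple, and it is empty otherwise.
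\end{theorem}

Theorem~\ref{thm:deg} is proven in Section~\ref{sec:deg}, and Theorems~\ref{thm:main} and \ref{thm:orth} in Sections~\ref{sec:prop} and \ref{sec:reg}. In Section~\ref{sec:webs} we obtain the domain of every separable web. Section~\ref{sec:app} treats confocal quadrics, the topology of the regions, and the enumeration of webs.

\section{Canonical forms for degenerate Concircular tensors}\label{sec:deg}

Let $L$ be degenerate. Moving the origin to $v$ fixes $w$ and replaces $A$ by
\[
A_v=A+w\otimes v^\flat+v\otimes w^\flat=L_v .
\]
The subspace $Z=\spa\{A^iw: i\ge 0\}$ is totally null, since $\bp{A^iw,A^jw}=\omega_{i+j+1}$. On $Z^\perp$ we have $A_v=A+w\otimes v^\flat$. Hence $Z$ and $Z^\perp$ are $A_v$-invariant, $w$ is a cyclic vector of $A_v|_Z$, and the self-adjoint operator $\bar A$ induced on $Z^\perp/Z$ does not depend on $v$. Let $B$ be the characteristic polynomial of $\bar A$ and $\chi_v$ that of $A_v|_Z$. Since $V/Z^\perp$ is dual to $Z$,
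\begin{equation}\label{eq:degchar}
\det(z-A_v)=\chi_v(z)^2B(z),\qquad \chi_v(z)=\chi_0(z)-\bp{v,\adj(z-A|_Z)w}.
\end{equation}
The coefficients of $\adj(z-A|_Z)w$ arise from $w,Aw,\dots,A^{d-1}w$ by a unitriangular substitution, so they are a basis of $Z$. Therefore $v\mapsto\chi_v$ is an affine map onto the monic polynomials of degree $d$.

\subsection{Existence}

First move the origin so that $\chi_0$ is coprime to $B$. Then $D=\ker\chi_0(A)^2$ is a non-degenerate invariant subspace of dimension $2d$ containing $Z$. Translations by vectors of $D$ keep $D$ and $D^\perp$ invariant, and they still produce every monic polynomial $\chi_v$ of degree $d$. So we may arrange that $\chi_0=z^d$.

Put $e_i=A^{i-1}w$ and choose $f_1,\dots,f_d\in D$ with the required scalar products. Self-adjointness gives
\[
Af_i=f_{i-1}+\sum_j\gamma_{ij}e_j,\qquad\gamma_{ij}=\bp{Af_i,f_j}=\gamma_{ji}.
\]
Let $(\theta_{ij})_{0\le i,j\le d}$ be skew-symmetric. Replace $f_i$ by $f_i+\sum_{j\ge1}\theta_{ij}e_j$, and translate by $v=\sum_{i\ge 1}\theta_{i0}e_i$. This preserves the scalar products and $A|_Z$, and adds $\theta_{i,j-1}+\theta_{j,i-1}$ to $\gamma_{ij}$.

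If all these increments vanish, then $\theta_{i,j-1}=\theta_{i-1,j}$ for $1\le i,j\le d$. Thus $\theta_{ij}$ depends only on $i+j$, so $\theta$ is symmetric and therefore zero. The matrices $\theta$ and $\gamma$ both range over spaces of dimension $d(d+1)/2$. Hence some choice of $\theta$ makes $\gamma=0$, which is the canonical form.

\subsection{Uniqueness}

The number $d=\dim Z$ and the metric-Jordan form of $\bar A$ are unchanged by translations and by linear isometries. In the canonical form $\bar A$ is isometric to $A_c$. So $d$ and $A_c$ are complete invariants. Every choice of $A_c$ gives a degenerate CT, because the vectors $A^iw$ are mutually orthogonal.

Finally let $d\ge1$. On a dense open set $\chi_x$ has simple roots and is coprime to $B$. By \eqref{eq:degchar} these roots are non-constant eigenfunctions of $L$ of multiplicity two. Hence $L$ is not orthogonal, and Theorem~\ref{thm:deg} is proven.

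\begin{remark}\label{rem:deg}
The dense open set just described is $\Mr$. Since $x\mapsto\chi_x$ is an affine surjection, $\Mr$ has exactly one component for each label, where labels are defined with $N=d$.
\end{remark}

\section{Properties of non-degenerate Concircular tensors}\label{sec:prop}

From now on $L$ is non-degenerate. Write $x=x_d+x_c\in D\oplus V_c$ and $p_x(z)=\det(z-L_x)$. The first proposition puts the formulas of \cite[Section~5]{RMc} in the form we need.

\begin{proposition}[Characteristic polynomial]\label{prop:char}
We have
\begin{equation}\label{eq:char}
\frac{p_x(z)}{B(z)}=\pi_x(z)+c\,\bp{x_c,(z-A_c)^{-1}x_c}.
\end{equation}
On $V(\kappa)$, $\pi_x=0$. On $V$, $\pi_x$ depends only on $x_d$, and $x_d\mapsto\pi_x$ is a diffeomorphism from $D$ onto the monic polynomials of degree $k$.
\end{proposition}

\begin{proof}
On $V(\kappa)$ this is Cramer's rule for $z-A$ in a basis adapted to $x^\perp\oplus\R x$. For a central CT it is the formula for the determinant of a rank one perturbation, with $\pi_x=1$.

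For an axial CT put $R=(z-A)^{-1}$ and $\eta=\bp{x,Re_1}=\sum_{i=1}^k\bp{x,e_i}z^{-i}$. Since $\bp{e_1,Re_1}=\varepsilon z^{-k}$, the rank two formula gives
\[
p_x=z^kB\,\big((1-\eta)^2-\varepsilon z^{-k}\bp{x,Rx}\big).
\]
This is \eqref{eq:char} with $\pi_x=z^k(1-\eta)^2-\varepsilon\bp{x_d,Rx_d}$. The same calculation on $D$ shows that $\pi_x$ is a polynomial, so it is the polynomial part of $z^k(1-\eta)^2$. For $1\le i\le k$, its coefficient of $z^{k-i}$ is $-2\bp{x,e_i}$ plus a polynomial in the $\bp{x,e_j}$ with $j<i$. This triangular map is a diffeomorphism.
\end{proof}

Since $B_0(z)(z-A_c)^{-1}$ is a polynomial, so is $q_x:=p_xB_0/B$. It is monic of degree $N$, and the left side of \eqref{eq:char} equals $q_x/B_0$. Note that $N=\deg B_0+k$ on $V$, and $N=\deg B_0-1$ on $V(\kappa)$.

The next statement is familiar from the theory of rank one perturbations, cf.\ \cite{MMRR}.

\begin{proposition}[Constant eigenvalues]\label{prop:eig}
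Let $W_\lambda$ be the eigenspace of $A_c$ for a real or complex eigenvalue $\lambda$. If $x$ is not orthogonal to $W_\lambda$, then $\ker(L_x-\lambda)=W_\lambda\cap x^\perp$.
\end{proposition}

\begin{proof}
The inclusion $\supseteq$ is clear. Let $L_xv=\lambda v$, and choose $a\in W_\lambda$ with $\bp{a,x}\ne0$.

In the central and hyperquadric cases $(A-\lambda)v$ is a multiple of $x$. Pairing with $a$ shows that this multiple is zero, and hence $v\in W_\lambda\cap x^\perp$.

In the axial case $(A-\lambda)v+\bp{x,v}e_1+\bp{e_1,v}x=0$. Pairing with $a$ gives $\bp{e_1,v}=0$, so $e_k$ does not occur in $v_d$. It follows that $v_c\in W_\lambda$ and $(A-\lambda)v_d=-\bp{x,v}e_1$. If $e_i$ were the last basis vector occurring in $v_d$, then $e_{i+1}$ would occur on the left. Thus $v_d=0$ and $\bp{x,v}=0$.
\end{proof}

The following formula appears in \cite{KMR,BKM}, and for $k\le3$ in \cite{RMc}. We include a short proof valid for all $k$.

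\begin{proposition}[Simple eigenvalues]\label{prop:grad}
If $u$ is a simple real eigenfunction of $L$, then $L\nabla u=u\nabla u$ and $\bp{\nabla u,\nabla u}=-4cB(u)/p_x'(u)$.
\end{proposition}

\begin{proof}
Let $v$ be an eigenvector with $\bp{v,v}=\delta=\pm1$. By \eqref{eq:CT}, $\delta X(u)=2\bp{\alpha,v}\bp{X,v}$. Thus $\nabla u=2\delta\bp{\alpha,v}v$, and $\bp{\nabla u,\nabla u}$ is four times the residue at $u$ of $f(z)=\bp{\alpha,(z-L_x)^{-1}\alpha}$. It suffices to show that $f+cB/p_x$ is a polynomial.

On $V(\kappa)$, taking a Schur complement in $z-A$ gives $\kappa B/p_x=\kappa z-\kappa^2\bp{x,Ax}-f$. On $V$ we have
\[
\begin{pmatrix}I&x\\0&1\end{pmatrix}
\begin{pmatrix}z-L_x&\alpha\\\alpha^\flat&-m\end{pmatrix}
\begin{pmatrix}I&0\\x^\flat&1\end{pmatrix}
=\begin{pmatrix}z-A&w\\w^\flat&-m\end{pmatrix}.
\]
The left side has determinant $-p_x(m+f)$. The right side has determinant $-\varepsilon B=cB$, in both the central and the axial case.
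\end{proof}

\section{The regular set of a Concircular tensor}\label{sec:reg}

\subsection{Parametrization}

Fix an eigenvalue $\lambda$ of $A_c$. Let $U_\lambda$ be its generalized eigenspace, taken over $\mathbb F=\R$ if $\lambda$ is real and over $\mathbb F=\C$ otherwise. Let $T_\lambda=(A_c-\lambda)|_{U_\lambda}$, and let $l=k_\lambda$ be the largest size of a block. With $t=z-\lambda$, define
\[
\phi_\lambda(y)=t^l\bp{y,(z-A_c)^{-1}y}=\sum_{i=0}^{l-1}\bp{y,T_\lambda^{l-1-i}y}\,t^i\qquad(y\in U_\lambda).
\]
We regard $\phi_\lambda(y)$ as an element of the ring $\mathcal R_\lambda=\mathbb F[t]/(t^l)$. Its constant term $b_\lambda(y)=\bp{y,T_\lambda^{l-1}y}$ is a quadratic form with one square for each block of size $l$, carrying the sign of that block. For $\sigma=\pm1$ put
\[
F_\lambda^\sigma=\{y\in U_\lambda:\phi_\lambda(y)=\sigma\}.
\]
We abbreviate the subscript $\lambda_j$ to $j$. The letter $\mu$ runs over the eigenvalues in the upper half-plane, and we put $\sigma_\mu=1$.

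\begin{lemma}\label{lem:sqrt}
For $\xi\in\mathcal R_\lambda$ we have $\phi_\lambda(\xi(T_\lambda)y)=\xi^2\phi_\lambda(y)$. The sets $F_\lambda^\sigma$ are smooth manifolds.

The manifold $F_j^\sigma$ is empty, has two components, or is connected, according as $a_j^\sigma$ is $0$, $1$, or at least $2$. The manifold $F_\mu^+$ has two components if $b_\mu$ has rank one, and is connected otherwise. Whenever there are two components, $y\mapsto-y$ exchanges them.
\end{lemma}

\begin{proof}
The symmetric bilinear form of $\phi_\lambda$ satisfies $\phi_\lambda(T_\lambda y,y')=t\,\phi_\lambda(y,y')$ in $\mathcal R_\lambda$, which gives the identity. Differentiating the identity at $\xi=1$ shows that $\phi_\lambda$ is a submersion wherever $b_\lambda\ne0$. So $F_\lambda^\sigma$ is smooth.

An element of $\mathcal R_\lambda$ with constant term $1$ has a unique square root with constant term $1$. Hence $(\xi,y)\mapsto\xi(T_\lambda)y$ is a diffeomorphism
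\[
\{\xi:\xi(0)=1\}\times F_\lambda^\sigma\longrightarrow\{y\in U_\lambda:b_\lambda(y)=\sigma\},
\]
and it commutes with $y\mapsto-y$. The remaining claims are the standard facts on the components of real and complex affine quadrics.
\end{proof}

Let $q\in\mathcal P_\n$, and let $\psi_\lambda\in\mathcal R_\lambda$ be the Taylor expansion at $\lambda$ of
\[
\frac{(z-\lambda)^{k_\lambda}\,q(z)}{c\,B_0(z)}.
\]
It is a unit. Counting the real roots of $q$ and $B_0$ to the right of $\lambda_j$ shows that $\psi_j(0)$ has the sign $\sigma_j$ of \eqref{eq:sigma}. Let $\xi_\lambda$ be a square root of $\sigma_\lambda\psi_\lambda$. For real $\lambda$ we fix it by $\xi_\lambda(0)>0$. For non-real $\lambda$ it is defined up to sign. Finally let $x_d(q)\in D$ be the vector for which $\pi_x$ is the polynomial part of $q/B_0$.

\begin{proposition}[Parametrization]\label{prop:param}
For $q\in\mathcal P_\n$, the points $x\in M$ with $q_x=q$ are given, each exactly once, by
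\begin{equation}\label{eq:param}
x=x_d(q)+\sum_{j=1}^r\xi_j(T_j)y_j+2\operatorname{Re}\sum_\mu\xi_\mu(T_\mu)y_\mu,
\end{equation}
where $y$ ranges over
\begin{equation}\label{eq:fibre}
F_\n=\prod_{j=1}^rF_j^{\sigma_j}\times\prod_\mu F_\mu^+ .
\end{equation}
Thus $M_\n\to\mathcal P_\n$ is a fibre bundle with (possibly empty) fibre $F_\n$. Its monodromy along a loop fixes each $y_j$, and changes the sign of $y_\mu$ iff $q(\mu)$ winds around $0$ an odd number of times. For $h=0$ it is the product $\Delta_\n\times F_\n$.
\end{proposition}

\begin{proof}
The spaces $U_\lambda$ are mutually orthogonal. Let $x_\lambda$ be the component of $x_c$ in $U_\lambda$. By \eqref{eq:char} and the uniqueness of partial fractions, $q_x=q$ iff $x_d=x_d(q)$ and $\phi_\lambda(x_\lambda)=\psi_\lambda$ for all $\lambda$. The equation at $\bar\mu$ is conjugate to the one at $\mu$. On $V(\kappa)$ any solution $x\in V$ of these equations lies in $M$: comparing coefficients of $z^{-1}$ at infinity gives $\kappa\bp{x,x}=1$.

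By Lemma~\ref{lem:sqrt}, $\phi_\lambda(x_\lambda)=\sigma_\lambda\xi_\lambda^2$ iff $\xi_\lambda(T_\lambda)^{-1}x_\lambda\in F_\lambda^{\sigma_\lambda}$. This proves \eqref{eq:param}. The $\xi_j$ are smooth functions of $q$. The $\xi_\mu$ are locally smooth, with the monodromy of $\sqrt{q(\mu)}$. If $h=0$ then $\mathcal P_\n\cong\Delta_\n$ is simply connected, so they can be chosen globally.
\end{proof}

Call a sign vector $\sigma=(\sigma_1,\dots,\sigma_r)$ \emph{admissible} if $a_j^{\sigma_j}>0$ for all $j$. Then $M_\n$ is non-empty iff the signs \eqref{eq:sigma} are admissible. Prescribing $\sigma$ amounts to prescribing the parities of $n_1,\dots,n_r$, and hence also of $n_0$, because $\sum n_j\equiv N \pmod 2$. Let $o(\sigma)$ be the number of odd parities, and define the integer
\[
s(\sigma)=\tfrac12\big(N-o(\sigma)\big).
\]

\begin{lemma}[Counting labels]\label{lem:labels}
The number of labels with given $\sigma$ and $h$ is $\binom{s(\sigma)-h+r}{r}$ if $h\le s(\sigma)$, and zero otherwise. Some admissible $\sigma$ has $s(\sigma)\ge0$.
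\end{lemma}

\begin{proof}
After one root is placed in each odd interval, there remain $s(\sigma)-h$ pairs of real roots to be distributed among $r+1$ intervals. This gives the count.

Admissible vectors exist because each $b_j$ is non-zero. If $s(\sigma)<0$, then $N+2\le o(\sigma)\le r+1$. Since $r\le\deg B_0$, this forces $M=V(\kappa)$, $\deg B_0=r$, and all parities odd. Then $A$ is diagonalizable over $\R$, and \eqref{eq:sigma} gives $\sigma_j=-\sgn\kappa$ for every $j$. As $V(\kappa)$ is non-empty, some eigenspace contains a vector whose square has the sign of $\kappa$. Changing the corresponding $\sigma_j$ gives another admissible vector, and for this one $s\ge0$.
\end{proof}

\subsection{Connected components}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part 4 follows from Proposition~\ref{prop:param} and Lemma~\ref{lem:labels}, once part 1 is known. Let $M'=\bigcup M_\n$. It is the set where the discriminant of $q_x$ and the resultant of $q_x$ and $B$ are non-zero. These are polynomials in $x$, even ones if $M=V(\kappa)$, and $M'$ is non-empty. So $M'$ is dense. It follows that $\Mr$ is the set where $q_x$ has simple roots and is coprime to $B/B_0$. In particular $M'\subseteq\Mr$.

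\emph{Step 1: the components of $M_\n$.} The base $\mathcal P_\n$ is the product of $\Delta_\n$ and the configuration space of $h$ unordered points in the upper half-plane punctured at the points $\mu$. So it is connected. If $h=0$, the components of $M_\n$ are those of $F_\n$. If $h>0$, one non-real root can be moved around a single puncture $\mu$. This changes the sign of $y_\mu$ and nothing else. By Lemma~\ref{lem:sqrt}, the components of $M_\n$ are then those of $\prod_jF_j^{\sigma_j}$.

\emph{Step 2: the set $\Mr\setminus M'$.} Suppose that $x\in\Mr$ and $q_x(\lambda)=0$ for an eigenvalue $\lambda$ of $A_c$. Since $\lambda$ is not a root of $B/B_0$, the space $U_\lambda$ is a single block. Write $x_\lambda=\xi(T_\lambda)e$, where $e$ is the first vector of its skew-normal basis. By \eqref{eq:char}, $q_x$ equals a unit times $\xi^2$ in $\mathcal R_\lambda$. So $\xi(0)=0$. If $k_\lambda\ge2$ then $\lambda$ is a multiple root of $q_x$, which is excluded. Hence $\lambda$ is algebraically simple and $x_\lambda=0$. Conversely, $x_\lambda=0$ implies $q_x(\lambda)=0$.

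\emph{Step 3: gluing.} Let $\rho_\lambda$ be the isometry which changes the sign of $x_\lambda$ and of its conjugate. It preserves $L$ and $q_x$. Fix $x^0\in\Mr$, and let $J$ be the set of common roots of $q_{x^0}$ and $B$. Use the orthogonal projection of $x-x^0$ to $T_{x^0}M$ as a chart. By Step 2, the components $x_\lambda$ with $\lambda\in J$ are among the linear coordinates of this chart.

In a small box $O\subseteq\Mr$ centred at $x^0$, the complement of $M'$ consists of the hyperplanes $x_j=0$ with $\lambda_j\in J$ and the codimension two subspaces $x_\mu=0$ with $\mu\in J$. So the reflections $\rho_j$ with $\lambda_j\in J$ generate a group which is transitive on the components of $O\cap M'$. These components therefore have a common label $\n$, which proves part 1. Each $\lambda_j\in J$ is a mirror of $\n$, because a simple real root of $q_{x^0}$ stays real nearby.

Conversely, let $\lambda_j$ be a mirror of $\n$ and let $C$ be a component of $M_\n$. In \eqref{eq:param}, let a root adjacent to $\lambda_j$ tend to $\lambda_j$, keeping $y$ and the other roots fixed. Then $\xi_j\to0$ and the other terms converge. The limit is a point of $\Mr$ fixed by $\rho_j$, so it lies in the closures of both $C$ and $\rho_jC$.

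Thus the components of $\Mr$ with label $\n$ correspond to the orbits, on the components of $M_\n$, of the group generated by the mirror reflections. Such a reflection exchanges the two points of $F_j^{\sigma_j}$ and fixes the other factors. With Step 1 and Lemma~\ref{lem:sqrt} this gives \eqref{eq:count}.

Finally, the group generated by all the $\rho_\lambda$ is transitive on the components of $F_\n$, while an isometry preserving $L$ preserves $q_x$. This proves part 3.
\end{proof}

Combining the theorem with Lemma~\ref{lem:labels} gives the following.

\begin{corollary}\label{cor:dense}
The set $\Omega(L)$ is dense in $M$ iff $s(\sigma)\le0$ for all admissible $\sigma$. Up to isometries preserving $L$, it has $\sum\binom{s(\sigma)+r}{r}$ components, the sum being over the admissible $\sigma$ with $s(\sigma)\ge0$.
\end{corollary}

\subsection{Orthogonal concircular tensors}\label{sec:orth}

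Suppose that (O) holds. Then $d_j=\dim U_j-k_j$ is the multiplicity of $\lambda_j$ in $B/B_0$, and $\dim W_j=d_j+1$. Each $F_\mu^+$ consists of two points. The manifold $F_j=F_j^+\cup F_j^-$ has dimension $d_j$ and takes one of two forms.

\begin{description}
\item[Case 1: $k_j=1$.] Here $F_j^\sigma$ is the hyperquadric $U_j(\sigma)$.
\item[Case 2: $l=k_j\ge2$.] Here $U_j$ is the orthogonal sum of a subspace $V_j\subset W_j$ and a block with a skew-normal basis $e'_1,\dots,e'_l$ of sign $\varepsilon_j$. For $v\in V_j$ we have $\phi_j(\xi(T_j)e'_1+v)=\varepsilon_j\xi^2+\bp{v,v}t^{l-1}$. Hence
\begin{equation}\label{eq:parab}
F_j=F_j^{\varepsilon_j}=\big\{\pm\big(e'_1+v-\tfrac12\varepsilon_j\bp{v,v}e'_l\big):v\in V_j\big\}.
\end{equation}
This is a pair of paraboloids, each isometric to $V_j$.
\end{description}

In both cases $T_yF_j=W_j\cap y^\perp$. Let $g_j$ be the induced metric of $F_j$.

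\begin{proof}[Proof of Theorem~\ref{thm:orth}]
If $q_x(\lambda)\ne0$ then $b_\lambda(x_\lambda)\neq0$, so $x$ is not orthogonal to $T_\lambda^{k_\lambda-1}x_\lambda\in W_\lambda$. Proposition~\ref{prop:eig} therefore applies to all $\lambda$ on the dense set $M'$.

If a non-real $\lambda$ has at least two blocks, it is an eigenvalue of $L$ throughout $M'$. If a real $\lambda$ has at least two blocks of size greater than one, the radical of $W_\lambda$ has dimension at least two and so meets $x^\perp$ non-trivially. Then $L_x$ has a degenerate eigenspace. In neither case is $L_x$ diagonalizable over $\R$, so (O) is necessary.

Conversely, assume (O) and let $x$ lie in the non-empty open set $\Omega(L)$. The eigenvalues of $L_x$ are the $N$ simple real roots $u^i$ of $q_x$ and the $\lambda_j$ with $d_j>0$. By Proposition~\ref{prop:eig} the latter have eigenspaces $E_j=W_j\cap x^\perp$ of dimension $d_j$. So $L_x$ is diagonalizable.

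We calculate the metric on $M_\n$ for $h=0$. The map \eqref{eq:param} sends $\dot y\in T_{y_j}F_j$ to $\xi_j(0)\dot y$. For every $\xi\in\mathcal R_j$ we have $\bp{\xi(T_j)y_j,\dot y}=\xi(0)\bp{y_j,\dot y}=0$. So $T_{y_j}F_j$ is mapped onto $E_j$, which is orthogonal to all the vectors $\partial x/\partial u^i$. These vectors therefore span the sum of the eigenlines of the $u^i$, and they form the basis dual to the $\nabla u^i$. Proposition~\ref{prop:grad} now gives
\begin{equation}\label{eq:metric}
g=-\frac1{4c}\sum_{i=1}^N\frac{\prod_{i'\ne i}(u^i-u^{i'})}{B_0(u^i)}\,(du^i)^2+\sum_{j=1}^r|\psi_j(0)|\,g_j ,
\end{equation}
where $\psi_j(0)$ is a constant multiple of $\prod_i(\lambda_j-u^i)$.

The last statement of the theorem follows from $p_x=q_xB/B_0$ and the description of $\Mr$ above.
\end{proof}

\section{Classification of separable webs and their domains}\label{sec:webs}

We use three known results.

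\begin{itemize}
\item[(K1)] A Killing tensor on a connected open subset of $M$ is a linear combination of symmetric products of Killing vectors \cite{Tho}. We always extend it to $M$ by this formula. On $V(\kappa)$ it thereby becomes a homogeneous quadratic tensor on $V$, so it is defined on all hyperquadrics at once.
\item[(K2)] Orthogonal coordinates are separable iff they diagonalize a Killing tensor with $n$ distinct real eigenvalues. The diagonal Killing tensors then form an $n$-dimensional space, the Killing-St\"ackel space \cite{Eis,Ben}.
\item[(K3)] Orthogonal separable coordinates on $M$ diagonalize a non-trivial CT \cite[Theorem~1.3]{RMb}; see also \cite{BKM}.
\end{itemize}

Writing out the defining equations in orthogonal coordinates shows that a diagonal tensor with eigenvalues $\ell_i$ is a Killing tensor iff
\begin{equation}\label{eq:diagK}
\partial_j\ell_i=(\ell_i-\ell_j)\,\partial_j\log|g_{ii}|\quad\text{for all }i,j,
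\end{equation}
and that it is a CT iff
\begin{equation}\label{eq:diagL}
\partial_j\ell_i=0,\qquad\partial_j\ell_j=(\ell_j-\ell_i)\,\partial_j\log|g_{ii}|\quad\text{for all }i\ne j.
\end{equation}
On a connected chart, a solution of either system is determined by its value at one point. Also, $(\tr L)I-L$ is a Killing tensor for every CT $L$.

By a \emph{web} we mean the Killing-St\"ackel space $\K$ of some real orthogonal separable chart, extended to $M$. Its \emph{domain} $\Omega(\K)$ is the set of points at which some element of $\K$ has $n$ distinct real eigenvalues. By analyticity, the elements of $\K$ commute and have zero Haantjes tensor everywhere. So by Haantjes' theorem \cite{Haa}, every point of the domain lies in a separable chart whose Killing-St\"ackel space is $\K$. A space of dimension at most one has a single web, whose domain is the whole space.

Let $L$ satisfy (O). A web on $F_j$ means a web on the hyperquadrics of $U_j$ in Case 1. In Case 2 it means a web on $V_j$, carried to both paraboloids by \eqref{eq:parab}.

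A skew-adjoint operator on $U_j$ commuting with $T_j$ defines a Killing vector of $M$. It commutes with $\xi_j(T_j)$, so in \eqref{eq:param} it acts only on $y_j$. All Killing vectors of $F_j$ arise in this way. This is clear in Case 1. In Case 2 the rotations come from $\mathfrak{so}(V_j)$, and the translations from $x\mapsto\bp{x,e'_l}a-\bp{x,a}e'_l$ with $a\in V_j$.

By (K1), a Killing tensor $K$ of $F_j$ therefore lifts to a Killing tensor $\hat K$ of $M$. When $d_j>0$, the functions $y_j(x)$ and $\psi_j(0)$ are continuous on all of $\Omega(L)$, and $\psi_j(0)\neq 0$ there. By \eqref{eq:metric} and continuity, at each $x\in\Omega(L)$ we have
\begin{equation}\label{eq:lift}
\hat K_x=|\psi_j(0)|\,K_{y_j(x)}\ \text{ on }E_j=T_{y_j(x)}F_j,\qquad\hat K_x=0\ \text{ on }E_j^\perp.
\end{equation}

Locally, the recursion in the next theorem is that of \cite{RMa,RMb,BKM}. The new points are that it holds for the globally defined webs and that it gives their domains exactly.

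\begin{theorem}[Webs and their domains]\label{thm:webs}
Every web $\K$ on $M$ is of exactly one of the following two kinds, and every choice of the data listed gives a web.
\begin{enumerate}
\item $M=V$ is an orthogonal sum of at least two non-zero subspaces, and $\K$ is the product of non-product webs on them. The factors are unique up to order, and $\Omega(\K)$ is the product of their domains.
\item There are a non-degenerate CT $L$ satisfying \textup{(O)} and webs $\K_j$ on the $F_j$, such that $\K$ consists of the Killing tensors which commute with $L$ and with the lifts of all $\K_j$. The web determines $L$ up to $L\mapsto aL+bI$ with $a\ne0$, and it then determines the $\K_j$. Moreover
\begin{equation}\label{eq:domain}
\Omega(\K)=\{x\in\Omega(L):y_j(x)\in\Omega(\K_j)\text{ whenever }d_j>0\}.
\end{equation}
This set has $2^\tau\sum\nu_1\cdots\nu_r$ components. The sum is over the labels with $h=0$, and for $d_j>0$ the factor $\nu_j$ is replaced by the number of components of $\Omega(\K_j)\cap F_j^{\sigma_j}$.
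\end{enumerate}
All non-empty hyperquadrics of $V$ have the same webs.
\end{theorem}

\begin{proof}
We use induction on $n$.

\emph{Step 1: the data give a web.} A product of separable charts is separable, and its Killing-St\"ackel space is the direct sum of those of the factors. This space contains the projections onto the factors, so the domain is the product of the domains.

Now take data of the second kind, and let $x$ lie in the right side of \eqref{eq:domain}. Choose $K_j\in\K_j$ with distinct real eigenvalues at $y_j(x)$. By \eqref{eq:lift}, for small $\delta\ne0$ the Killing tensor
\[
K=(\tr L)I-L+\delta\sum_j\hat K_j
\]
has $n$ distinct real eigenvalues at $x$. By Theorem~\ref{thm:main} and induction, some such $x$ lies in a set $M_\n$. Near this point, take as coordinates the $u^i$ together with separable coordinates of the $\K_j$. They diagonalize $g$, $L$, all the lifts and $K$, so they are separable.

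A Killing tensor is diagonal in these coordinates iff it commutes with $L$ and the lifts near $x$, and hence everywhere. So $\K$ is a web. It contains all the tensors $K$ above, which proves the inclusion $\supseteq$ in \eqref{eq:domain}. On $V(\kappa)$ the commutation relations are homogeneous rational identities on $V$, so $\K$ does not depend on $\kappa$.

\emph{Step 2: every web arises in one way.} Let $\mathcal C$ be the space of CTs commuting with a given web $\K$. These are the CTs which are diagonal in a connected separable chart of $\K$.

Suppose first that some $L\in\mathcal C$ is not parallel. Then $\partial_j\ell_j\ne0$ for some $j$ at some point. By \eqref{eq:diagL}, $\partial_j\log|g_{ii}|\ne0$ there for all $i\neq j$. So the value at this point of any solution $\ell'$ of \eqref{eq:diagL} is determined by the two numbers $\ell_j'$ and $\partial_j\ell_j'$. Hence $\mathcal C=\spa\{L,I\}$. In particular $\mathcal C$ contains no non-trivial parallel tensor, and $\K$ is not a product.

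By Theorems~\ref{thm:deg} and \ref{thm:orth}, $L$ is non-degenerate and satisfies (O). Shrink the chart into a set $M_\n$, which must have $h=0$. The differential of each coordinate is an eigenform of $L$. So each coordinate is locally a function of one $u^i$ or of one $y_j$. Restricting \eqref{eq:diagK} to the coordinates of $F_j$ shows that a diagonal Killing tensor with distinct eigenvalues restricts to one on $F_j$. These coordinates therefore define a web $\K_j$. By Step 1, $\K$ is the web of the data $(L,\K_j)$. The space $\K_j$ is unique, since it consists of the Killing tensors whose lifts lie in $\K$.

Suppose instead that all elements of $\mathcal C$ are parallel. A parallel CT on $V(\kappa)$ is trivial, since $\alpha=0$ makes every point an eigenvector of $A$. So $M=V$ by (K3). Now $\mathcal C$ is an algebra of simultaneously diagonalizable constant operators. It is thus spanned by the projections of an orthogonal decomposition of $V$, which has at least two terms by (K3). The same restriction argument shows that $\K$ is a product. Product decompositions of $\K$ correspond to decompositions of $I$ into projections in $\mathcal C$. So there is exactly one whose factors are not products.

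\emph{Step 3: the domain.} Let $\K$ be of the second kind, and take a connected separable chart around $x\in\Omega(\K)$. It diagonalizes $L$. By \eqref{eq:diagL}, each difference $\ell_i-\ell_j$ satisfies a homogeneous linear system of first order, so it vanishes everywhere or nowhere on the chart. Since $\Mr$ is dense, $x\in\Omega(L)$.

Evaluation at $x$ is injective on $\K$. So the lifts of $\K_j$ give a $d_j$-dimensional space of diagonal operators on $E_j$, that is, all of them. By \eqref{eq:lift}, $y_j(x)\in\Omega(\K_j)$. This proves \eqref{eq:domain}. The components are counted as in the proof of Theorem~\ref{thm:main}, since the reflections and paths used there for gluing fix $y_j$ whenever $d_j>0$.
\end{proof}

Applying \eqref{eq:param} recursively covers a dense subset of $\Omega(\K)$ by finitely many disjoint separable coordinate domains. Each is a product of polyhedra $\Delta_\n$, lines and circles, with an explicit map to Cartesian coordinates.

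\section{Applications and Examples}\label{sec:app}

\subsection{Confocal quadrics}

Let $L$ be central, with $A=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, $\lambda_1<\dots<\lambda_n$ and $g=\operatorname{diag}(\epsilon_1,\dots,\epsilon_n)$. The eigenvalues of $L_x$ are the parameters $z$ of the confocal quadrics
\[
\sum_{i=1}^n\frac{\epsilon_i(x^i)^2}{z-\lambda_i}=1
\]
through $x$, where the hyperplane $x^i=0$ counts as the member $z=\lambda_i$.

The only admissible sign vector is $\sigma=\epsilon$. Put $\epsilon_0=-1$ and $\epsilon_{n+1}=1$. Then \eqref{eq:sigma} says that $n_j$ is odd iff $\epsilon_j=\epsilon_{j+1}$. It follows that $s$ is the number of indices $j$ with $(\epsilon_j,\epsilon_{j+1})=(1,-1)$. Each label with these parities contributes $2^i$ regions, where $i$ is the number of $j$ with $n_{j-1}=n_j=0$.

In particular, the numbers of real quadrics through generic points are exactly $n,n-2,\dots,n-2s$. The Benenti set is dense iff every timelike eigenvalue is smaller than every spacelike one. The sufficiency of this condition was shown in \cite[Section~5.1]{RMc}.

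\begin{example}[Minkowski space]
Let $\lambda_a$ be the timelike eigenvalue. If $a=1$ the only label which occurs is $(1,0,1,\dots,1)$. If $a\ge2$ then $s=1$. The label with $h=1$ has $n_j=0$ for $j=0,a-1,a$, and $n_j=1$ otherwise. The $n+1$ labels with $h=0$ are obtained from it by adding $2$ to one entry. This gives the following numbers of regions.
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
&$a=1$&$a=2$&$a\ge3$\\\hline
$L$ is a Benenti tensor&$1$&$4n-3$&$2n$\\
$L$ has non-real eigenvalues&$0$&$4$&$2$\\\hline
\end{tabular}
\end{center}
For $n=a=2$ we recover the five regions found in \cite[Section~5.1]{RMc}.
\end{example}

\begin{example}[The question of Khesin and Tabachnikov]
The family confocal with a generic ellipsoid has $\epsilon=(1,\dots,1,-1,\dots,-1)$. If both signs occur at least twice, no label has two consecutive zeros. So there are $n+1$ regions with $n$ real quadrics and one region with $n-2$. If one sign occurs exactly once and $n\ge3$, these numbers are $2n$ and $2$. In the Minkowski plane they are $5$ and $4$.
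\end{example}

\subsection{Topology of the regions}

For a label $\n$, consider the pairs $(i,j)$ such that $\lambda_j$ is a mirror and $u^i$ is adjacent to it in the ordered list of all the $u$'s and $\lambda$'s. Let $\Gamma_\n$ be the right-angled Coxeter group generated by these pairs, in which distinct generators $(i,j)$ and $(i',j')$ commute iff $i\ne i'$ and $j\ne j'$. Let $\Gamma^0_\n$ be the kernel of the homomorphism $\Gamma_\n\to(\Z/2)^r$ sending $(i,j)$ to the $j$th basis vector. The following result applies to all the regions in the preceding examples.

\begin{proposition}\label{prop:top}
Suppose that $B=B_0$, and that either $h=0$ or $A_c$ has real spectrum. Then each component of $\Mr$ with label $\n$ is aspherical. Its fundamental group is the product of $\Gamma_\n^0$ and the braid group on $h$ strands.
\end{proposition}

\begin{proof}
The bundle of Proposition~\ref{prop:param} is now trivial with finite fibre. Enlarge $\Delta_\n$ to a convex set $Q$ by allowing $u^i=\lambda_j$ for the pairs above, while keeping the $u^i$ distinct. Let $C_h$ be the configuration space of $h$ unordered points in the half-plane, which is aspherical with the braid group as fundamental group.

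By Step 3 of the proof of Theorem~\ref{thm:main}, \eqref{eq:param} extends to a homeomorphism from $Q\times C_h$ onto the part of the component where $x_j\ge0$ for all mirrors $\lambda_j$. So the component is $Q'\times C_h$, where $Q'$ consists of one copy of $Q$ for each choice of signs of these $x_j$, glued along the faces $u^i=\lambda_j$.

Let $\mathcal U$ be obtained from $\Gamma_\n\times Q$ by gluing along the same faces. A set of faces meets iff its generators commute pairwise, that is, iff they generate a finite group. Such a group injects into $(\Z/2)^r$. Hence $\Gamma_\n^0$ acts freely and properly on $\mathcal U$, with quotient $Q'$. A theorem of Davis \cite[Section~9.1]{Dav} states that $\mathcal U$ is contractible if $Q$ is contractible and each intersection of faces generating a finite group is non-empty and acyclic. Here all these sets are convex.
\end{proof}

\subsection{Enumerating separable webs}

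Lists of webs such as those in \cite{VMa,VMb} disregard the numerical values of the eigenvalues. We make this precise by defining the \emph{type} of a web recursively. In dimension at most one there is a single type. The type of a product is the unordered list of the signatures and types of its factors. For a web of the second kind it consists of:
\begin{itemize}
\item the index and sign of $L$, if $M=V$;
\item the unordered list of the sizes $k_\mu$;
\item a word whose $j$th letter records the signature of $U_j$, the size $k_j$, the sign $\varepsilon_j$ if $k_j\ge2$, and the type of $\K_j$.
\end{itemize}

We must account for the substitution $L\mapsto aL+bI$. On $V$ it multiplies $\omega_k$ by $a^{k+1}$. So the normalization of Theorem~\ref{thm:RM} forces $a=1$ for even $k$ and $a=\pm1$ for odd $k$, and a translation within $D$ then restores the canonical form. On $V(\kappa)$ any $a\ne0$ is allowed. In all cases $A_c$ becomes $aA_c+bI$, and the $F_j$ change by homotheties, which preserve types.

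If $a<0$, the word is reversed and the signs of the blocks of even size are changed. For hyperquadrics and for odd $k$ we identify words related by this \emph{reversal}. By Theorem~\ref{thm:webs}, isometric webs then have the same type.

Let $X^iY^j$ mark a vector space with $i$ positive and $j$ negative squares. Let $E$ count types of webs on $V$, let $E^*$ count the non-product ones, and let $S$ count types on the hyperquadrics of $V$. Their initial terms are
\[
E=1+X+Y+\cdots,\qquad E^*=X+Y+\cdots,\qquad S=X+Y+X^2+XY+Y^2+\cdots.
\]

\begin{theorem}[Number of types]\label{thm:enum}
Define
\begin{gather*}
R=S+\frac{XY(2+X+Y)}{1-XY}\,E,\qquad R_0=S+\frac{XY(X+Y)}{1-XY}\,E,\qquad C=\prod_{l\ge1}\frac1{1-(XY)^l},\\
\Phi=\frac C{1-R},\qquad\bar\Phi=\frac12\left(\Phi+\frac{C\,(1+R_0)}{1-R(X^2,Y^2)}\right).
\end{gather*}
Then $S$, $E^*=\sum E^*_{ij}X^iY^j$ and $E$ are determined by their initial terms and by
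\begin{gather*}
2S=\bar\Phi\ \text{ in degrees}\ge3,\qquad E^*=\frac{\Phi+(X+Y)\bar\Phi}{1-XY}\ \text{ in degrees}\ge2,\\
E=\prod_{i,j}(1-X^iY^j)^{-E^*_{ij}}.
\end{gather*}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:webs} all choices of data occur, so it suffices to count them. Letters with $k_j=1$ are counted by $S$. A block of size $2l$ contributes $2(XY)^l$, and one of size $2l+1$ contributes $(X+Y)(XY)^l$. For $l\geq 1$ either is accompanied by a web on $V_j$. Hence $R$ counts all letters, and $R_0$ counts those fixed by reversal. The non-real blocks are counted by $C$. So $\Phi$ counts the data carried by $V_c$.

A word fixed by reversal consists of an arbitrary word, an optional fixed letter, and the reversed word. So $\bar\Phi$ counts the data modulo reversal.

On a hyperquadric we must discard the trivial tensors. These are the data consisting of a single letter with $k_1=1$, so $S=\bar\Phi-S$. On $V$ the subspace $D$ contributes $(XY)^{k/2}$ for even $k$ and $(X+Y)(XY)^{(k-1)/2}$ for odd $k$, which gives $E^*$. The last equation expresses unique factorization into non-product webs.

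In each degree, $\bar\Phi-S$ involves only coefficients of lower degree. So the equations determine $S$, $E^*$ and $E$ successively.
\end{proof}

We list homogeneous parts by increasing powers of $Y$. In degrees two to four the recursion gives
\begin{align*}
\Phi&:\ (2,6,2),\ (5,24,24,5),\ (15,98,186,98,15),\\
\bar\Phi&:\ (2,4,2),\ (4,18,18,4),\ (12,68,132,68,12),\\
E^*&:\ (3,9,3),\ (7,32,32,7),\ (19,123,231,123,19),
\end{align*}
and the part of $\bar\Phi$ of degree five is $(34,282,770,770,282,34)$. The resulting numbers are shown in Table~\ref{tab}. The entries for $\E^3$, for $\mathbb S^3$ and $\mathbb H^3$, for $\E^3_1$, and for $\mathrm{dS}_3$ agree with \cite{Eis}, \cite{Ole}, \cite{VMa} and \cite{VMb} respectively. For round spheres, an enumeration by planar trees modulo reversal is due to Sch\"obel and Veselov \cite{SV}.

\begin{table}[h]
\centering
\caption{Number of types of orthogonal separable webs}\label{tab}
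\medskip
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$n$&$\E^n$&$\E^n_1$&$\E^n_2$&$\mathbb S^n$&$\mathbb H^n$, $\mathrm{dS}_n$&$\mathrm{AdS}_n$\\\hline
2&4&10&4&2&9&9\\
3&11&45&45&6&34&66\\
4&36&202&365&17&141&385\\\hline
\end{tabular}\\[3pt]
$\E^n_\nu$ denotes flat space with $\nu$ negative squares.
\end{table}

\section{Conclusion}

Every concircular tensor on a space of constant curvature now has a canonical form, and that form determines its regions by a finite count of signs and parities. This gives the set on which the tensor is a Benenti tensor, and by recursion the domain of every orthogonal separable web, in all dimensions and signatures.

Theorem~\ref{thm:main} also covers the regions with non-real eigenvalues, which are the ones relevant to complex separation. Section~\ref{sec:webs} and Table~\ref{tab}, however, concern only webs which are real and orthogonal on some open set. Non-orthogonal separation is not treated here.

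\begin{thebibliography}{MMRR12}
\bibitem[Ben97]{Ben} S. Benenti, Intrinsic characterization of the variable separation in the Hamilton-Jacobi equation, J. Math. Phys. 38 (1997).
\bibitem[BKM20]{BKMp} A. V. Bolsinov, A. Yu. Konyaev, V. S. Matveev, Applications of Nijenhuis geometry II: maximal pencils of multihamiltonian structures of hydrodynamic type, arXiv:2009.07802.
\bibitem[BKM22]{BKM} A. V. Bolsinov, A. Yu. Konyaev, V. S. Matveev, Orthogonal separation of variables for spaces of constant curvature, arXiv:2212.01605.
\bibitem[Cra03]{Cra} M. Crampin, Conformal Killing tensors with vanishing torsion and the separation of variables in the Hamilton-Jacobi equation, Differential Geom. Appl. 18 (2003).
\bibitem[Dav08]{Dav} M. W. Davis, \emph{The Geometry and Topology of Coxeter Groups}, Princeton University Press, 2008.
\bibitem[DR12]{DR} V. Dragovi\'c, M. Radnovi\'c, Ellipsoidal billiards in pseudo-Euclidean spaces and relativistic quadrics, Adv. Math. 231 (2012), arXiv:1108.4552.
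\bibitem[Eis34]{Eis} L. P. Eisenhart, Separable systems of St\"ackel, Ann. of Math. 35 (1934).
\bibitem[Haa55]{Haa} J. Haantjes, On $X_m$-forming sets of eigenvectors, Indag. Math. 17 (1955).
\bibitem[Hin98]{Hin} F. Hinterleitner, Global properties of orthogonal separable coordinates for the Klein-Gordon equation in 2+1-dimensional flat space-time, \"Osterreich. Akad. Wiss. Math.-Natur. Kl. Sitzungsber. II 207 (1998).
\bibitem[Kal86]{Kal} E. G. Kalnins, \emph{Separation of Variables for Riemannian Spaces of Constant Curvature}, Longman, 1986.
\bibitem[KMR84]{KMR} E. G. Kalnins, W. Miller, G. J. Reid, Separation of variables for complex Riemannian spaces of constant curvature I, Proc. Roy. Soc. London A 394 (1984).
\bibitem[KT09]{KT} B. Khesin, S. Tabachnikov, Pseudo-Riemannian geodesics and billiards, Adv. Math. 221 (2009), arXiv:math/0608620.
\bibitem[LR05]{LR} P. Lancaster, L. Rodman, Canonical forms for Hermitian matrix pairs under strict equivalence and congruence, SIAM Rev. 47 (2005).
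\bibitem[MMRR12]{MMRR} C. Mehl, V. Mehrmann, A. C. M. Ran, L. Rodman, Perturbation theory of selfadjoint matrices and sign characteristics under generic structured rank one perturbations, Linear Algebra Appl. 436 (2012).
\bibitem[Ole50]{Ole} M. N. Olevskii, Triorthogonal systems in spaces of constant curvature in which the equation $\Delta_2u+\lambda u=0$ allows a complete separation of variables, Mat. Sbornik 27 (1950).
\bibitem[RM14a]{RMa} K. Rajaratnam, R. G. McLenaghan, Killing tensors, warped products and the orthogonal separation of the Hamilton-Jacobi equation, arXiv:1404.3161.
\bibitem[RM14b]{RMb} K. Rajaratnam, R. G. McLenaghan, Classification of Hamilton-Jacobi separation in orthogonal coordinates with diagonal curvature, arXiv:1404.2565.
\bibitem[RM14c]{RMc} K. Rajaratnam, R. G. McLenaghan, Concircular tensors in spaces of constant curvature: with applications to orthogonal separation of the Hamilton-Jacobi equation, arXiv:1404.2847.
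\bibitem[RMV16]{RMV} K. Rajaratnam, R. G. McLenaghan, C. Valero, Orthogonal separation of the Hamilton-Jacobi equation on spaces of constant curvature, SIGMA 12 (2016), 117.
\bibitem[SV15]{SV} K. Sch\"obel, A. P. Veselov, Separation coordinates, moduli spaces and Stasheff polytopes, Comm. Math. Phys. 337 (2015).
\bibitem[Tho86]{Tho} G. Thompson, Killing tensors in spaces of constant curvature, J. Math. Phys. 27 (1986).
\bibitem[VM18]{VMb} C. Valero, R. G. McLenaghan, Classification of the orthogonal separable webs for the Hamilton-Jacobi and Laplace-Beltrami equations on 3-dimensional hyperbolic and de Sitter spaces, arXiv:1811.04536.
\bibitem[VM22]{VMa} C. Valero, R. G. McLenaghan, Classification of the orthogonal separable webs for the Hamilton-Jacobi and Klein-Gordon equations on 3-dimensional Minkowski space, SIGMA 18 (2022), 019.
\end{thebibliography}

\end{document}
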